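# Solutions to a pure Neumann problem far above the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $-\Delta u=|u|^{q-1}u$, with homogeneous Neumann conditions in a ball of $\mathbb R^n$, has infinitely many classical solutions for every $n\ge3$ and every $q>5$. In dimensions three and four we cover every supercritical exponent. In particular, there is no Neumann critical exponent. The solutions concentrate near a boundary submanifold of codimension two in $\mathbb R^n$. Their profile is a new nondegenerate solution in $\mathbb R^3$, periodic along an axis and made of two helical layers with different slopes. Domains of revolution are also treated.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ ($n\ge3$) be a smooth bounded domain, let $q>1$, and consider the pure Neumann problem
$$-\Delta u=|u|^{q-1}u\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega.\tag{1.1}$$
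Nontrivial solutions change sign, since $|u|^{q-1}u$ has zero average. Put $p:=\frac{n+2}{n-2}$. Variational methods give solutions for $q<p$ [12] and, if $n\ge4$, for $q=p$ [3, 13]. The first supercritical result is due to Pistoia, Saldaña and Tavares [11], who found two-bubble solutions in the ball for $n\ge4$ and $q$ slightly larger than $p$; see [5] for systems.

Bubbles are of no use once $q$ is away from $p$, and the ball has no nontrivial radial solutions for $q\ge p$. It is asked in [11, Section 6] whether the ball carries a solution for every $q>p$, or whether there is a *Neumann critical exponent* beyond which none exists.

We show that there is no such exponent. Write $\mathbb R^n=\mathbb C\times\mathbb R^{n-2}$.

**Theorem 1.1.** *Let $n\ge3$ and $q>5$. Assume that $\Omega$ is invariant under $SO(2)\times SO(n-2)$; for instance, $\Omega$ is a ball, or any smooth solid of revolution if $n=3$. For every large integer $k$, problem (1.1) has a solution $u_k\in C^2(\overline\Omega)$ such that*
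$$u_k(e^{\mathrm i\pi/k}x',x'')=-u_k(x',x''),\qquad C^{-1}k^{\frac2{q-1}}\le\|u_k\|_\infty\le Ck^{\frac2{q-1}}.$$

**Theorem 1.2.** *If $\Omega$ is the unit ball of $\mathbb R^4$, the same conclusion holds for every $q>3$.*

Thus the question of [11] is completely settled for $n=3$ and $n=4$. For $n\ge5$, the range $p<q\le5$ is not covered. Both theorems rest on the following result.

**Theorem 1.3.** *For every $q>3$, the equation $\Delta U+|U|^{q-1}U=0$ has a nontrivial solution $U(z,x)$, $z=\rho e^{\mathrm i\vartheta}\in\mathbb R^2$, $x\in\mathbb R$, which decays exponentially in $z$ and satisfies*
$$U(z,x+\pi)=-U(z,x),\qquad U(\bar z,-x)=U(z,x).$$
*The functions $\partial_{z_1}U,\partial_{z_2}U,\partial_xU,\partial_\vartheta U$ form a basis of the kernel of $\Delta+q|U|^{q-1}$ in the space of functions that change sign under $x\mapsto x+\pi$ and are $H^1$ over one period.*

Periodic solutions decaying in $z$ were already known for all exponents: Agudelo, Kübler and Weth [1] obtained them by minimizing among screw-invariant functions. The point of Theorem 1.3 is nondegeneracy. Bending a solution inside a ball destroys the screw symmetry and excites modes which that minimization does not control. Such resonances are familiar in concentration along submanifolds [4, 9, 10], where they are avoided by discarding some values of a parameter. Here the only parameter is $q$, and we do not want to discard any value.

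We therefore create a parameter. A single helical layer on a large cylinder is in equilibrium for only one slope. We use two nested layers, one tending to shrink and one tending to expand, held in place by their interaction. Their slopes can move along a closed analytic curve. The symmetries of this curve allow us to avoid the high frequency resonances, and we exclude the low frequency ones by counting the zeros of a determinant.

Several ideas are borrowed. Balancing tension against compression appears in [2]. The use of a large symmetry order as a parameter comes from [14]; see [15] for a recent critical Neumann problem. The sign attached to a resonance is Krein's signature, and the nodal argument in Appendix A follows Lin [7].

Section 2 introduces the Ansatz for Theorem 1.3. Section 3 reduces the problem to two scalar equations and solves them, and Section 4 proves nondegeneracy. Theorems 1.1 and 1.2 are proved in Section 5, and Section 6 lists open problems. The appendices study the planar profile and its resonances.

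## 2. Preliminaries and the Ansatz

From now on $q>3$, and
$$f(s):=|s|^{q-1}s\in C^3,\qquad F(s):=\frac{|s|^{q+1}}{q+1},\qquad\gamma:=\frac{q+3}{q-1}>1,\qquad\mathbb T:=\mathbb R/2\pi\mathbb Z.$$
A function of an angle is *antiperiodic* if it changes sign when the angle increases by $\pi$. The next lemma is proved in Appendix A.

**Lemma 2.1.** *There is a solution $W(y,\tau)$ of $\Delta W+f(W)=0$ on $\mathbb R\times\mathbb T$, even in both variables and antiperiodic in $\tau$, with the following properties.*

*(a) $W_y\cos\tau\le0$ for $y>0$, and $W=ae^{-y}\cos\tau+O(e^{-3y})$ as $y\to\infty$, with $a>0$. This expansion can be differentiated.*

*(b) $\int_{\mathbb T}\big(\frac12W_y^2-\frac12W_\tau^2+F(W)\big)\,d\tau=0$ for all $y$, and $\int W_\tau^2=\gamma\int W_y^2$.*

*(c) Let $\mathcal L(\theta):=-\partial_y^2-(\partial_\tau+\mathrm i\theta)^2-f'(W)$ act on antiperiodic functions. Then $\mathcal L(0)$ has exactly one negative eigenvalue $-\omega_0^2$, which is simple, and its kernel is spanned by $W_y$ and $W_\tau$. The corresponding eigenvalues of $\mathcal L(\theta)$ are $-(\gamma-1)\theta^2+O(\theta^4)$ and $(\gamma-1)\theta^2+O(\theta^4)$, respectively.*

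### 2.1. Two helical layers

Take integers $M\gg1$ and $m$, a number $R>0$, and a sign $\varsigma=\pm1$. Put $\lambda:=m/M$ and $\varepsilon:=\varsigma/M$. We look for $U=u(y,\tau_1,\tau_2)$, where
$$\rho=MRe^{\varepsilon y},\qquad\tau_1=x+m\vartheta,\qquad\tau_2=x+(m+M)\vartheta.\tag{2.1}$$
All functions on $\Sigma:=\mathbb R\times\mathbb T^2$ are assumed to change sign under $(\tau_1,\tau_2)\mapsto(\tau_1+\pi,\tau_2+\pi)$. We call them *even* or *odd* according to their parity under $(\tau_1,\tau_2)\mapsto(-\tau_1,-\tau_2)$. With
$$\mathcal H:=\lambda\partial_{\tau_1}+(\lambda+1)\partial_{\tau_2},\qquad\mathcal A:=\partial_{\tau_1}+\partial_{\tau_2},$$
the equation for $U$ becomes
$$\mathcal S(u):=-u_{yy}-\mathcal H^2u-b(y)\big(\mathcal A^2u+f(u)\big)=0,\tag{2.2}$$
where $b=R^2e^{2\varepsilon y}$.

Until Subsection 4.3 we let $\lambda$ be real and **replace $b$ by $R^2e^{2\varepsilon\zeta(y)}$**. Here $\zeta$ is smooth with bounded derivatives, $\zeta(y)=y$ for $|y|\le\log^2M$, and $|\zeta|\le2\log^2M$.

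Set $\kappa_1:=\lambda/R$, $\kappa_2:=(\lambda+1)/R$, $\mu_j:=(1+\kappa_j^2)^{1/2}$ and $\nu_j:=R\mu_j$. The two layers
$$w_j:=\mu_j^{2/(q-1)}W(\nu_jy,\tau_j),\qquad j=1,2,$$
solve (2.2) with $b\equiv R^2$. Let $A:=2\pi\int W_y^2$. By Lemma 2.1(b),
$$R^2\int_\Sigma\big(\tfrac12(\mathcal Aw_j)^2-F(w_j)\big)=\tfrac12RA\,T(\kappa_j),\qquad T(\kappa):=(1+\kappa^2)^{\frac\gamma2-1}\big(1-(\gamma-1)\kappa^2\big).\tag{2.3}$$
We have $T(0)=1$, $T(\pm\infty)=-\infty$, and
$$T'(\kappa)=-\gamma\kappa(1+\kappa^2)^{\frac\gamma2-2}\big(1+(\gamma-1)\kappa^2\big).$$
Hence the balancing condition
$$\mathcal C:=\{(\kappa_1,\kappa_2):T(\kappa_1)+T(\kappa_2)=0\}$$
defines a closed regular analytic curve. Let $\bar\kappa>0$ satisfy $T(\bar\kappa)=-1$. Near $(0,\bar\kappa)$, the curve is given by an analytic function $R=R_0(\lambda)$.

Consider the operators
$$L_j(\sigma):=-\partial_y^2-(\mathcal H+\mathrm i\sigma)^2-R^2\big(\mathcal A^2+f'(w_j)\big)\quad\text{on }\Sigma.$$
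Let $a_1:=a\mu_1^{2/(q-1)}$. Whenever $L_2(0)$ is invertible on functions of frequency $\pm1$ in $\tau_1$, let $\Phi$ be the solution in that class of
$$L_2(0)\Phi=R^2f'(w_2)\,a_1e^{-\nu_1y}\cos\tau_1.$$
This is the response of the second layer to the tail of the first. It is even. Define the reflection coefficient
$$r:=\int_\Sigma f'(w_2)\big(a_1e^{-\nu_1y}\cos\tau_1+\Phi\big)e^{-\nu_1y}\cos\tau_1.$$
Variation of constants shows that the coefficient of $\cos\tau_1$ in the Fourier series of $\Phi$ is
$$\frac{R^2r}{4\pi^2\nu_1}e^{\nu_1y}+O\big(e^{((q-1)\nu_2-\nu_1)y}\big)\quad\text{as }y\to-\infty.\tag{2.4}$$

Let $L_\infty:=L_1\oplus L_2$ with $R=R_0(\lambda)$, regarded as a function of $(\sigma,\lambda)$. The following is proved in Appendix B.

**Proposition 2.2.** *For arbitrarily small values $\lambda=\lambda_0>0$, the following statements hold.*

*(i) The kernel of $L_j(0)$ is spanned by $\partial_yw_j$ and $\partial_{\tau_j}w_j$. The corresponding eigenvalues of $L_j(\sigma)$ vanish exactly to second order at $\sigma=0$.*

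*(ii) $L_\infty(\sigma)$ has a kernel at only finitely many $\sigma_*\in[-\frac12,\frac12]\setminus\{0\}$. On each such kernel, the form of $\partial_\sigma L_\infty$ is definite, and the form of $\partial_\lambda L_\infty$ is an irrational multiple of it.*

*(iii) $r\ne0$.*

### 2.2. The Ansatz

Put $\alpha:=\frac12\min\{1,\frac{q-3}2,\sqrt{1+\bar\kappa^2}-1\}$. Fix a small $\lambda_0$ as above, and take $\varsigma:=\operatorname{sign}r$. We restrict $(\lambda,R)$ to a small neighbourhood of $(\lambda_0,R_0(\lambda_0))$. There the description of the kernel in (i) persists and, for a fixed $\eta$,
$$\nu_2>(1+\alpha)\nu_1,\qquad(1-\alpha)\nu_1<\eta<R\le\nu_1.$$

The distance $D$ between the layers is chosen so that $\Lambda:=Me^{-2\nu_1D}$ stays in a large fixed compact subinterval of $(0,\infty)$. Thus $\delta:=e^{-\nu_1D}\asymp M^{-1/2}$. We search for $u=v+\phi$, with
$$v:=W_1+W_2+\delta\Phi(\cdot-D),\qquad W_1:=w_1,\qquad W_2:=w_2(\cdot-D).$$

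Let $d(y):=\min\{|y|,|y-D|\}$, and let $\|\cdot\|_k$ be the $H^k(\Sigma)$ norm with weight $e^{\eta d}$. The norm $\|\varphi\|_2$ controls $\sup e^{\eta d}|\varphi|$. We write $\mathcal O(\delta^s)$ for a quantity bounded by $C\delta^s(\log M)^C$ **together with its first derivatives in $(\lambda,R,D)$**. We write $O(M^{-\infty})$ for a quantity smaller than every power of $1/M$.

## 3. Reduction to a finite dimensional problem

### 3.1. Estimates for the linear part

Let $u$ be real and even, with $\|u-W_1-W_2\|_2\to0$ as $M\to\infty$, and set
$$L(\sigma):=-\partial_y^2-(\mathcal H+\mathrm i\sigma)^2-b\big(\mathcal A^2+f'(u)\big).$$
On each torus $\|\mathcal A\varphi\|_{L^2}\ge\|\varphi\|_{L^2}$. Moreover, $b\to R^2>\eta^2$, and $f'(u)$ is small where $d$ is large. Test $L(\sigma)\varphi$ with $e^{2\eta d}\bar\varphi$, first truncating the weight, and use elliptic estimates. We obtain a constant $Y$ such that
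$$\|\varphi\|_2\le C\big(\|L(\sigma)\varphi\|_0+\|\varphi\|_{L^2(\{d\le Y\})}\big)\tag{3.1}$$
for real $|\sigma|\le1$. The same holds with $\eta=0$, and with $L(\sigma)-e$ in place of $L(\sigma)$ for small $e$.

Fix an even cut-off function $\chi_0(y)\ge0$, and put
$$Z_1:=\chi_0\partial_yw_1,\quad Z_2:=(\chi_0\partial_yw_2)(\cdot-D),\quad Z_3:=\chi_0\partial_{\tau_1}w_1,\quad Z_4:=(\chi_0\partial_{\tau_2}w_2)(\cdot-D).$$
Write $\mathbf h(\varphi):=(\langle\varphi,Z_k\rangle)_{k=1}^4$, where the product is that of $L^2(\Sigma)$.

**Lemma 3.1.** *There is $\sigma_0>0$ such that, for large $M$ and complex $|\sigma|\le\sigma_0$, the problem*
$$L(\sigma)\varphi=\psi+\sum_{k=1}^4c_kZ_k,\qquad\mathbf h(\varphi)=\mathbf h\tag{3.2}$$
*has a unique solution $(\varphi,c)$. It is holomorphic in $\sigma$, and $\|\varphi\|_2+|c|\le C(\|\psi\|_0+|\mathbf h|)$. The same holds with $\eta=0$.*

*Proof.* Suppose the estimate fails at $\sigma=0$. Then there is a sequence with $\|\varphi\|_2+|c|=1$ and $(\psi,\mathbf h)\to0$. Along a subsequence, $\varphi$ and $\varphi(\cdot+D)$ converge locally to $\varphi^1,\varphi^2\in H^2$, which solve the corresponding problems for $L_1(0)$ and $L_2(0)$. Testing with the kernels gives $c\to0$. The constraints then give $\varphi^1=\varphi^2=0$, contradicting (3.1).

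The problem is Fredholm of index zero, so it is uniquely solvable. A Neumann series covers small $\sigma$. ∎

### 3.2. Estimate of the error

**Proposition 3.2.** *For large $M$, there are an even function $\phi$ with $\mathbf h(\phi)=0$ and numbers $c_1,c_2$, all of class $C^1$ in $(\lambda,R,D)$, such that*
$$\mathcal S(v+\phi)=c_1Z_1+c_2Z_2,\qquad\phi=\mathcal O(\delta^{1+\alpha})\ \text{ in }\|\cdot\|_2.$$

*Proof.* We claim that $\mathcal S(v)=\mathcal O(\delta^{1+\alpha})$ in $\|\cdot\|_0$. Replacing $b$ by $R^2$ costs $\mathcal O(\delta^2)$. What remains is $-R^2\mathcal E$, where
$$\mathcal E=f(v)-f(W_1)-f(W_2)-f'(W_2)\big(a_1e^{-\nu_1y}\cos\tau_1+\delta\Phi(\cdot-D)\big).$$
The three terms of $v$ are bounded by multiples of
$$E_1:=e^{-\nu_1|y|},\qquad E_2:=e^{-\nu_2|y-D|},\qquad E_3:=\delta e^{-\eta|y-D|}.$$
By Taylor's formula and Lemma 2.1(a),
$$|\mathcal E|\le C\begin{cases}E_1^{q-1}(E_2+E_3)+(E_2+E_3)^q+E_2^{q-1}(e^{-\nu_1y}+E_3),&y\le D/2,\\ E_2^{q-2}(E_1+E_3)^2+(E_1+E_3)^q+E_2^{q-1}E_1^3,&y\ge D/2.\end{cases}$$

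After multiplication by $e^{\eta d}$, these bounds are convex on $[0,D/2]$ and on $[D/2,D]$, and they decay exponentially outside $[0,D]$. At $y=0$, $D/2$ and $D$ they are, respectively,
$$O(\delta^{\nu_2/\nu_1}+\delta^{2-\alpha}),\qquad O(\delta^{(q-1)/2}),\qquad O(\delta^2).$$
Each of these is $O(\delta^{1+\alpha})$. Differentiation in a parameter multiplies the bounds by at most $C(D+|y|)$. This proves the claim.

The nonlinear remainder is bounded in $\|\cdot\|_0$ by $C\|\phi\|_2^2$. Lemma 3.1 at $\sigma=0$, restricted to even functions, and the contraction principle give $\phi$ and $c$. The implicit function theorem gives the $C^1$ dependence. The derivatives of $\phi$ solve (3.2) with data bounded by $C\|\phi\|_2+C|c|$ plus the derivatives of $\mathcal S(v)$, so they satisfy the stated estimate. ∎

### 3.3. Expansion of the reduced equations

For $u=v+\phi$, define
$$H(y):=\int_{\mathbb T^2}\tfrac12u_y^2-\tfrac12(\mathcal Hu)^2-b\big(\tfrac12(\mathcal Au)^2-F(u)\big).$$
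Then $H(\pm\infty)=0$, and
$$H'=-b'\int_{\mathbb T^2}\big(\tfrac12(\mathcal Au)^2-F(u)\big)-\int_{\mathbb T^2}\mathcal S(u)u_y.\tag{3.3}$$

**Lemma 3.3.** $H(D/2)=-a_1\nu_1R^2r\,\delta^2+\mathcal O(\delta^{2+\alpha/2})$.

*Proof.* At $y=D/2$, the functions $v$ and $\nabla v$ are $\mathcal O(\delta^{1/2})$ in $L^2(\mathbb T^2)$. The functions $\phi$ and $\nabla\phi$ are $\mathcal O(\delta^{1+\alpha}e^{-\eta D/2})=\mathcal O(\delta^{(3+\alpha)/2})$. Also $F(u)=\mathcal O(\delta^{(q+1)/2})$. Up to the stated error, $H(D/2)$ therefore equals
$$\mathcal Q(v):=\tfrac12\int_{\mathbb T^2}v_y^2-(\mathcal Hv)^2-R^2(\mathcal Av)^2.$$

The terms $\mathcal Q(W_j)=-R^2\int F(W_j)$ and $\mathcal Q(\delta\Phi)=\mathcal O(\delta^{3-\alpha})$ are negligible. The cross terms of $W_2$ with $W_1$ and with $\Phi$ vanish, because their Fourier supports are disjoint. The cross term of $W_1$ with $\delta\Phi$ involves only the coefficients of $\cos\tau_1$. By Lemma 2.1(a) and (2.4), it equals
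$$2\pi^2(-2\nu_1^2)\,a_1\frac{R^2r}{4\pi^2\nu_1}\,\delta^2+\mathcal O(\delta^3+\delta^{(q+1)/2}).\qquad∎$$

Let $n_j:=\int Z_ju_y$, which is bounded away from zero. Integrate (3.3) on each side of $D/2$, and use $b'=2\varepsilon b\zeta'$ and (2.3). This gives
$$\begin{aligned}Mn_1c_1&=a_1\nu_1R^2r\Lambda-\varsigma RA\,T(\kappa_1)+\mathcal O(\delta^{\alpha/2}),\\ Mn_2c_2&=-a_1\nu_1R^2r\Lambda-\varsigma RA\,T(\kappa_2)+\mathcal O(\delta^{\alpha/2}).\end{aligned}\tag{3.4}$$
Using $\Lambda$ instead of $D$ as a variable costs only powers of $\log M$. So (3.4) is a $C^1$-small perturbation of a fixed system in $(R,\Lambda)$.

That system has the zero $R=R_0(\lambda)$, $\Lambda=\varsigma A\,T(\kappa_1)/(a_1\nu_1Rr)>0$. It is nondegenerate, because $\partial_R(T(\kappa_1)+T(\kappa_2))>0$. The implicit function theorem yields the following.

**Proposition 3.4.** *For large $M$ and $\lambda$ near $\lambda_0$, there are $R=R_M(\lambda)$ and $D=D_M(\lambda)$ for which $u=v+\phi$ solves $\mathcal S(u)=0$. Moreover, $R_M\to R_0$ in $C^1$ and $|D_M'|\le C\log M$. At these points,*
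$$|\partial_Dc_j|\asymp M^{-1},\qquad\Big|\det\frac{\partial(c_1,c_2)}{\partial(R,D)}\Big|\asymp M^{-2}.\tag{3.5}$$

## 4. Nondegeneracy

In this section $u$ is given by Proposition 3.4, and $\lambda\to\lambda_0$ as $M\to\infty$. Partial derivatives of $u$ in $R$ and $D$ refer to the family of Proposition 3.2. We call an eigenvalue *small* if its modulus is at most $M^{-9}$.

### 4.1. Low frequencies

**Proposition 4.1.** *There is $\sigma_1>0$ such that, for large $M$:*

*(a) $L(0)$ has at most two small eigenvalues, and none on even functions;*

*(b) each of $L(\pm1/M)$ has at most one small eigenvalue;*

*(c) $L(\ell/M)$ has no small eigenvalue for integers $2\le|\ell|\le\sigma_1M$.*

*Proof.* Solve (3.2) with $\psi=0$ and write $c=\mathcal M(\sigma)\mathbf h$. This defines a holomorphic $4\times4$ matrix. For real $\sigma$ it is Hermitian, and
$$\langle\mathcal M'(\sigma)\mathbf h,\tilde{\mathbf h}\rangle=\langle L'(\sigma)\varphi,\tilde\varphi\rangle,\qquad L'(\sigma)=2(\sigma-\mathrm i\mathcal H).$$
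If $\varphi$ is a combination of eigenfunctions with small eigenvalues, Lemma 3.1 gives
$$|\mathbf h(\varphi)|\asymp\|\varphi\|_{L^2},\qquad|\mathcal M\mathbf h(\varphi)|\le CM^{-9}|\mathbf h(\varphi)|.\tag{4.1}$$

The compactness argument of Lemma 3.1 shows that $\mathcal M$ converges, with all derivatives, to the analogous matrix $\mathcal M_\infty$ of $L_1\oplus L_2$. This limit is diagonal by parity in $y$. By Proposition 2.2(i),
$$\mathcal M_\infty(\sigma)=\sigma^2\big(E+O(\sigma)\big),\qquad E\text{ diagonal and invertible}.\tag{4.2}$$

*Step 1: proof of (a).* Differentiating the equation in Proposition 3.2 at $c=0$, and the equation $\mathcal S(u)=0$ in $y$, we obtain
$$L(0)\partial_Du=\sum\partial_Dc_jZ_j,\qquad L(0)(u_y-\varepsilon R\,\partial_Ru)=-\varepsilon R\sum\partial_Rc_jZ_j+O(M^{-\infty}).$$
The two functions are $-\partial_yW_2+o(1)$ and $\partial_yW_1+\partial_yW_2+o(1)$. By (3.5), the even block of $\mathcal M(0)$ has determinant of order $M^{-3}$. The odd block has size two. Now (a) follows from (4.1).

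*Step 2: proof of (b).* Let $\mathbf h_j:=\mathbf h(\partial_{\tau_j}u)$ and $\mathbf h_D:=\mathbf h(\partial_Du)$. We have $L(0)\partial_{\tau_j}u=0$ and $\int\mathcal H\partial_{\tau_j}u\,\partial_{\tau_k}u=0$. Hence
$$\mathcal M(0)\mathbf h_j=0,\qquad\langle\mathcal M'(0)\mathbf h_j,\mathbf h_k\rangle=0.\tag{4.3}$$
Next,
$$\langle\mathcal M'(0)\mathbf h_j,\mathbf h_D\rangle=\mathrm i\,\partial_D\int_\Sigma\mathcal Hu\,\partial_{\tau_j}u=O(\delta^{1+\alpha/2}).$$
Indeed, the terms quadratic in a single $W_k$ do not depend on $D$. The cross terms of $W_2$ with $W_1$ and $\Phi$ vanish, and all the other terms are $\mathcal O(\delta^{1+\alpha})$. Finally, $|\langle\mathcal M(0)\mathbf h_D,\mathbf h_D\rangle|\asymp M^{-1}$ by (3.5), and $\mathcal M'(0)\to0$.

By Taylor's formula, the form of $\mathcal M(\pm1/M)$ on the vectors $M^{1/2}\mathbf h_D$, $M\mathbf h_1$, $M\mathbf h_2$ converges along subsequences to an invertible diagonal matrix. So $|\mathcal M(\pm1/M)\mathbf h|\ge cM^{-2}|\mathbf h|$ on a subspace of dimension three. Together with (4.1), this proves (b).

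*Step 3: proof of (c).* By (4.3), the function $g(\sigma):=\sigma^{-4}\det\mathcal M(\sigma)$ is holomorphic. By (4.2), there is $\sigma_1>0$ such that $g^{(4)}$ is bounded away from zero on $[-\sigma_1,\sigma_1]$ for large $M$.

Translations in $z$ give the functions $v_\pm:=e^{-\varepsilon\zeta}(u_y\pm\mathrm i\mathcal Hu)$. They satisfy $L(\pm\varepsilon)v_\pm=0$ for $|y|\le\log^2M$, and they are $O(M^{-\infty})$ elsewhere. An integration by parts gives
$$\langle L'(\pm\varepsilon)v_\pm,v_\pm\rangle=\pm2\varepsilon\int_\Sigma e^{-2\varepsilon\zeta}\big(u_y^2-(\mathcal Hu)^2\big)+O(M^{-\infty}).$$
Testing (2.2) with $e^{-2\varepsilon\zeta}u_y$ shows that the right-hand side is $O(M^{-\infty})$.

Take an orthonormal basis whose first vector is parallel to $\mathbf h(v_\pm)$. In it, the first row and column of $\mathcal M(\pm\varepsilon)$, and the first entry of $\mathcal M'(\pm\varepsilon)$, are $O(M^{-\infty})$. Therefore $g(\pm\varepsilon)$ and $g'(\pm\varepsilon)$ are $O(M^{-\infty})$. For real $|\sigma|\le\sigma_1$, Hermite interpolation gives
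$$g(\sigma)=\tfrac1{24}g^{(4)}(\sigma')(\sigma^2-\varepsilon^2)^2+O(M^{-\infty})$$
with $|\sigma'|\le\sigma_1$. Hence $|\det\mathcal M(\ell/M)|\ge cM^{-8}$ for $2\le|\ell|\le\sigma_1M$, and (4.1) proves (c). ∎

### 4.2. High frequencies

Let $N$ be the sum of the dimensions of the kernels in Proposition 2.2(ii).

**Proposition 4.2.** *For large $M$, one of the integers $m=\lfloor\lambda_0M\rfloor+l$, $0\le l\le N$, has the following property. For $\lambda=m/M$, no operator $L(\ell/M)$ with $\ell\in\mathbb Z$ and $\sigma_1M<|\ell|\le M/2$ has a small eigenvalue.*

*Proof.* Otherwise, along a sequence $M\to\infty$, each of these $N+1$ integers has a frequency $\ell$ and a normalized eigenfunction $\varphi$ with small eigenvalue. By (3.1), $\|\varphi\|_2\le C$. Along a subsequence, $\ell/M\to\sigma_*$, and $(\varphi,\varphi(\cdot+D))$ converges locally in $H^1$ to a nonzero $\varphi_\infty\in\ker L_\infty(\sigma_*)$.

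Take two of these sequences with the same $\sigma_*$, and mark the second with a tilde. Let
$$\Upsilon(y):=y+(\tilde D-D)\chi_1(y-D/2),$$
where $\chi_1$ increases smoothly from $0$ to $1$ on $[-1,1]$. This map aligns the layers, and $\tilde D-D=O(M^{-1}\log M)$. Since $L$ is self-adjoint,
$$\big\langle(\Upsilon^*\tilde L-L)(\tilde\varphi\circ\Upsilon),\varphi\big\rangle=O(M^{-9}).$$

The change in $\partial_y^2$ is supported where $|y-D/2|\le1$. There both eigenfunctions are $O(e^{-\eta D/2})$ in $H^2$, so it contributes $o(1/M)$. The changes in $u-W_1-W_2=\mathcal O(\delta)$ and in $e^{2\varepsilon\zeta}$ also contribute $o(1/M)$. Multiplying by $M$ and using $R_M\to R_0$ in $C^1$, we find
$$(\tilde\ell-\ell)\langle\partial_\sigma L_\infty\tilde\varphi_\infty,\varphi_\infty\rangle+(\tilde m-m)\langle\partial_\lambda L_\infty\tilde\varphi_\infty,\varphi_\infty\rangle=o(1+|\tilde\ell-\ell|).$$

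By Proposition 2.2(ii), the left-hand side equals
$$\big(\tilde\ell-\ell+\beta(\tilde m-m)\big)\langle\partial_\sigma L_\infty\tilde\varphi_\infty,\varphi_\infty\rangle$$
with $\beta$ irrational. Since $0<|\tilde m-m|\le N$, the first factor has modulus at least $c(1+|\tilde\ell-\ell|)$. Thus $\varphi_\infty$ and $\tilde\varphi_\infty$ are orthogonal for a definite form. We have found $N+1$ independent vectors in a space of dimension $N$, a contradiction. ∎

### 4.3. Conclusion of the proof of Theorem 1.3

Choose $m$ as in Proposition 4.2. Cut off $u$ smoothly between $|y|=\frac12\log^2M$ and $|y|=\log^2M$, and transfer it by (2.1) to a function $\tilde U$ on $\mathbb R^2\times\mathbb T$. Then $\Delta\tilde U+f(\tilde U)=O(M^{-\infty})$ in $L^2$.

Let $\tilde L:=-\Delta-f'(\tilde U)$ act on functions antiperiodic in $x$. Its essential spectrum is $[1,\infty)$. Every such function is an orthogonal sum of terms $e^{\mathrm i\ell\vartheta}\varphi_\ell(y,\tau_1,\tau_2)$ with $-M/2<\ell\le M/2$. On $|y|\le\log^2M$, the operator $\tilde L$ acts on $\varphi_\ell$ as $b^{-1}L(\ell/M)+O(M^{-\infty})$. The volume element there is a constant multiple of $b\,dy\,d\tau_1d\tau_2$.

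The argument for (3.1) shows that eigenfunctions of $\tilde L$ with eigenvalue in $[-M^{-10},M^{-10}]$ decay exponentially away from the layers. We cut them off and apply Propositions 4.1 and 4.2. It follows that there are at most four such eigenvalues, and none in the class $\mathcal X$ of even functions with $\ell=0$.

The class $\mathcal X$ is the fixed space of a group of isometries, so it is preserved by the equation. On $\mathcal X$, the inverse $\tilde L^{-1}:L^2\to H^2$ has norm $O(M^{10})$. Since $H^2\subset L^\infty$, the contraction principle gives an exact solution $U\in\mathcal X$ with $\|U-\tilde U\|_{H^2}=O(M^{-\infty})$. It decays exponentially with its derivatives, by the same weighted estimate.

The kernel of $-\Delta-f'(U)$ therefore has dimension at most four, and it contains the four functions in the statement. The functions $\partial_{z_1}U\pm\mathrm i\partial_{z_2}U$ are nonzero and have $\ell=\pm1$. The functions $\partial_xU$ and $M^{-1}\partial_\vartheta U$ have $\ell=0$, and they are close to the independent functions $\mathcal A(W_1+W_2)$ and $\mathcal H(W_1+W_2)$. So the four functions form a basis. ∎

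## 5. Proof of the main theorems

We fix $U$ as in Theorem 1.3 and prove Theorems 1.1 and 1.2 together.

*Case 1 (Theorem 1.1).* After a dilation, $\Omega\subset B_1$. Write points as $(se^{\mathrm i\beta},x'')$. Put $t=|x''|$ if $n\ge4$ and $t=x''$ if $n=3$, and set
$$x=k\beta,\qquad\varpi=st^{n-3},\qquad g=1/s.$$

*Case 2 (Theorem 1.2).* Write points as $(se^{\mathrm i\beta_1},te^{\mathrm i\beta_2})$, and set
$$x=k(\beta_1+\beta_2),\qquad\varpi=st,\qquad g=(s^{-2}+t^{-2})^{1/2}.$$

Let $Q$ be the set of points $X=(s,t)$ corresponding to $\Omega$. We solve the problem in $k\Omega$, among functions $v(X,x)$, $X\in kQ$, that are antiperiodic in $x$. In Case 2 we also require $v(t,s,-x)=v(s,t,x)$. Both classes are defined by isometries of $\Omega$. Up to a constant factor, the energy is
$$I_k(v)=\int_{kQ\times\mathbb T}\varpi(X/k)\Big(\tfrac12|\nabla_Xv|^2+\tfrac12g(X/k)^2v_x^2-F(v)\Big).$$
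Let $\frac12\|v\|^2$ be its quadratic part, let $|\cdot|_2$ be the $L^2$ norm with the same weight, and put $\|v\|_*:=\|v\|+\|v\|_\infty$.

**Step 1: the Neumann inverse.** Let $K$ be the inverse of the Neumann Laplacian on our class. We claim that
$$\|Kh\|\le|h|_2,\qquad\|Kh\|_\infty\le C\|h\|_\infty.\tag{5.1}$$
The first bound follows from antiperiodicity and $g\ge1$.

For the second, fix $x_0$. The part of $Kh$ that is even about $x_0$ vanishes at $x=x_0\pm\pi/2$ and where the angle $x$ is undefined. On $|x-x_0|<\pi/2$, the function $\psi=\cos\frac{x-x_0}2$ satisfies $\partial_\nu\psi=0$, $\psi\ge1/\sqrt2$ and $-\Delta\psi=\frac14g^2\psi$. Comparison with $\pm C\|h\|_\infty\psi$ bounds $Kh$ at $x=x_0$.

**Step 2: the Ansatz.** Let $\Psi:=\varpi g^{4/(q-1)}$. In Case 1,
$$\Psi=s^{\frac{q-5}{q-1}}t^{n-3}.$$
Since $q>5$, it attains a positive maximum $\Psi_*$ on $\overline Q$. The maximum points stay away from $\{s=0\}$ and, if $n\ge4$, from $\{t=0\}$. In Case 2 we restrict $\Psi$ to the diagonal $s=t$, where it is a multiple of $s^{2(q-3)/(q-1)}$. Since $q>3$, its maximum $\Psi_*$ is attained at the boundary endpoint.

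Let $\mathcal N$ be a small neighbourhood of the set of maximum points. Let $\chi$ be a cut-off function equal to $1$ near $\overline{\mathcal N}$, supported away from these axes, and symmetric in Case 2. For $P=(X_0,\vartheta_0,x_0)\in(\overline{\mathcal N}\cap Q)\times\mathbb T^2$, put $g_0:=g(X_0)$ and
$$U_P:=\chi(X/k)\,g_0^{\frac2{q-1}}U\big(g_0e^{\mathrm i\vartheta_0}(X-kX_0),\,x-x_0\big),\qquad w_P:=Kf(U_P).$$
In Case 2 the only parameter is $X_0$ on the diagonal, and we take $\vartheta_0=-\pi/4$ and $x_0=0$. Derivatives $\partial_i$ are taken with respect to $kX_0$, $\vartheta_0$ and $x_0$.

Let $d_P:=k\operatorname{dist}(X_0,\partial Q)$. Cut off $U_P$ to the disc of radius $d_P$ about $kX_0$. The resulting function satisfies the Neumann condition, and minus its Laplacian is $f(U_P)+O(e^{-cd_P}+1/k)$ in $L^2\cap L^\infty$. The same argument applies to $\partial_iU_P$. By (5.1),
$$\|w_P-U_P\|_*+\|\partial_i(w_P-U_P)\|_*\le C(e^{-cd_P}+1/k).\tag{5.2}$$
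The second derivatives of $w_P$ in the parameters are uniformly bounded.

**Step 3: reduction.** Let $\Pi$ be the orthogonal projection onto the complement of the functions $\partial_iw_P$. We claim that, for large $d_P$ and $k$, the operator
$$\phi\mapsto\Pi\big(\phi-K(f'(w_P)\phi)\big)$$
is uniformly invertible on this complement, both for $\|\cdot\|$ and for $\|\cdot\|_*$.

If this fails for $\|\cdot\|$, take normalized $\phi$ whose images tend to zero, with $d_P,k\to\infty$. After recentering and rescaling, the $\phi$ converge weakly to an element of the kernel in Theorem 1.3 which is orthogonal to the limits of the $\partial_iw_P$. The limit is therefore zero. In Case 2 we use here that $\partial_{z_1}U$ spans the part of the kernel that is even under $(z,x)\mapsto(\bar z,-x)$. Then $\int\varpi f'(w_P)\phi^2\to0$, and so $\|\phi\|\to0$, a contradiction.

For $\|\cdot\|_*$, interior elliptic estimates bound $\phi$ on a large fixed disc about $kX_0$. Outside that disc $f'(w_P)$ is small, and (5.1) absorbs its contribution. This proves the claim.

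Let $E_P:=w_P-Kf(w_P)$, which is small in $\|\cdot\|_*$ by (5.2). The contraction principle gives $\phi_P$, of class $C^1$ in $P$ and orthogonal to the $\partial_iw_P$, such that
$$\Pi\big(w_P+\phi_P-Kf(w_P+\phi_P)\big)=0,\qquad\|\phi_P\|_*\le C\|E_P\|_*,\qquad\|\phi_P\|\le C\|E_P\|.$$
The reduced functional $J_k(P):=I_k(w_P+\phi_P)$ satisfies
$$|J_k(P)-I_k(w_P)|\le C\|E_P\|^2.\tag{5.3}$$
Differentiating the orthogonality conditions shows that $\langle\partial_i\phi_P,\partial_jw_P\rangle$ is small. Hence the matrix $\langle\partial_i(w_P+\phi_P),\partial_jw_P\rangle$ is invertible, and critical points of $J_k$ give solutions.

Let $I$ denote the energy on $\mathbb R^2\times\mathbb T$, so that $I(U)>0$. By (5.2) and (5.3),
$$J_k(P)=\Psi(X_0)I(U)+O(e^{-cd_P}+1/k).\tag{5.4}$$

**Step 4: the boundary lowers the energy.** Fix a large $d$, and let $k\to\infty$ with $d_P=d$. Along a subsequence, the recentered and rescaled domains converge to $S=\{z\cdot e<d'\}\times\mathbb T$, with $|e|=1$ and $d\le d'\le Cd$. The functions $w_P$ converge to $U+h$, where $h$ is the antiperiodic harmonic function of finite energy in $S$ with $\partial_\nu h=-\partial_\nu U$. No energy is lost in the limit, because $\|w_P\|^2=\int\varpi f(U_P)w_P$.

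Write $I_S$ for the energy over $S$. Test $-\Delta(U+h)=f(U)$ with $h$ and use the convexity of $F$. For large $d$, we obtain
$$\begin{aligned}I_S(U+h)&=I_S(U)-\tfrac12\int_S|\nabla h|^2-\int_S\big(F(U+h)-F(U)-f(U)h\big)\\&\le I(U)-\tfrac14\int_{S^c}|\nabla U|^2-\tfrac12\int_S|\nabla h|^2.\end{aligned}$$

By (5.1), $\limsup\|E_P\|\le C\|(|U|+|h|)^{q-1}h\|_{L^2(S)}$. This is $o(1)\|\nabla h\|_{L^2(S)}$ as $d\to\infty$, for the following reasons. By (5.2), $\|h\|_\infty\to0$. Within distance $d/2$ of $\partial S$, the function $U$ is small. On the rest of $S$, the $L^2$ norm of $h$ is at most $e^{-d/2}\|h\|_{L^2(S)}$, by Fourier analysis and antiperiodicity.

So the error in (5.3) is absorbed by $\frac12\int_S|\nabla h|^2$. By unique continuation and compactness, $\int_{S^c}|\nabla U|^2$ has a positive lower bound depending only on $d$. Hence
$$\limsup_{k\to\infty}\ \max_{d_P=d}J_k(P)<\Psi_*I(U).\tag{5.5}$$

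**Step 5: conclusion.** Fix $d$ large, and maximize $J_k$ over the compact set $\{X_0\in\overline{\mathcal N}\cap Q:\ d_P\ge d\}$ and over the angles, if present. Taking $X_0$ close to a maximum point of $\Psi$, with $d_P\to\infty$, (5.4) shows that the lower limit of the maximum is at least $\Psi_*I(U)$.

For large $k$, the maximum is not attained with $X_0\in\partial\mathcal N$, by (5.4), nor with $d_P=d$, by (5.5). It is therefore attained at a critical point $P$. The function $w_P+\phi_P$ is a bounded weak solution in $k\Omega$, hence a classical one. It is uniformly close to $U_P$, so its supremum lies between two positive constants. Finally,
$$u_k:=k^{2/(q-1)}(w_P+\phi_P)(k\,\cdot)$$
has all the required properties. ∎

## 6. Open problems

(i) For $n\ge5$, does the ball carry a classical solution for every $q\in(p,5]$? In this range the function $\Psi$ of Case 1 has no maximum away from the axis, so another profile or another concentration set is needed.

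(ii) Does Theorem 1.1 hold without symmetry? For convex domains in $\mathbb R^3$, it is natural to try to place $U$ along a closed geodesic of the boundary.

## Appendix A. The planar profile

*Proof of Lemma 2.1.* Minimize $\int|\nabla v|^2$ under the constraint $\|v\|_{L^{q+1}}=1$ in $H_0^1$ of the strip $\{|\tau|<\pi/2\}$. By Steiner symmetrization and compactness [8], there is a positive minimizer that is even and nonincreasing in $|y|$ and in $|\tau|$. Multiplying it by a constant and reflecting it oddly, we obtain $W$.

Since $q>3$, expansion in Fourier series gives (a). The constant $a$ is a positive multiple of $\int e^yf(W)\cos\tau>0$. The first integral in (b) is independent of $y$ and vanishes at infinity. Combined with $\int|\nabla W|^2=(q+1)\int F(W)$, it gives the second identity in (b).

To prove (c), we split functions by parity. On functions odd in $\tau$, the kernel element $W_\tau$ has one sign for $0<\tau<\pi/2$. It is therefore the simple ground state. On functions even in $\tau$, the operator is the Dirichlet operator in the strip, which has Morse index one by minimality. Among these functions, $W_y$ is the simple ground state of those that are odd in $y$.

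Suppose that $\varphi\ne0$ is in the kernel and is even in both variables. By Courant's argument, it has exactly two nodal domains in the strip. The function $yW_y+\tau W_\tau+\frac2{q-1}W$ solves the linearized equation, so Green's formula gives
$$\int_{\mathbb R}W_\tau\varphi_\tau(y,\pi/2)\,dy=0.$$
By Hopf's lemma and unique continuation, $\varphi_\tau(\cdot,\pi/2)$ takes opposite signs at some points $0\le y_1<y_2$. One nodal domain then joins $(y_2,\pi/2)$ to $(-y_2,\pi/2)$. The other joins $(y_1,\pi/2)$ to $(y_1,-\pi/2)$. These two paths must cross, which is impossible.

Finally, each kernel element $Z\in\{W_y,W_\tau\}$ is simple within its parity class in $y$. The corresponding eigenvalue is even in $\theta$ and equals
$$\theta^2\Big(1-4\frac{\langle\mathcal L(0)^{-1}Z_\tau,Z_\tau\rangle}{\|Z\|_{L^2}^2}\Big)+O(\theta^4).$$
We have $\mathcal L(0)(yW_\tau)=-2W_{y\tau}$ and $\mathcal L(0)\big(yW_y+\frac2{q-1}W\big)=2W_{\tau\tau}$. Integrating by parts and using (b), the quotient equals $\gamma/4$ for $Z=W_y$ and $(2-\gamma)/4$ for $Z=W_\tau$. ∎

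## Appendix B. Resonances

For $\kappa,\omega\in\mathbb R$, put
$$\xi:=\frac\omega{1+\kappa^2},\qquad\theta:=\kappa\xi,\qquad\mathcal L_\kappa(\omega):=\mathcal L(\theta)+\xi^2.$$
The essential spectrum of this operator lies above $(1+\kappa^2)^{-1}$, and the operator is positive for large $|\xi|$. The operator $L_j(\sigma)$ splits over the subspaces of functions $e^{\mathrm ih(\tau_2-\tau_1)}\varphi(y,\tau_j)$, $h\in\mathbb Z$. On such a subspace, a dilation in $y$ turns it into
$$\nu_j^2\,\mathcal L_{\kappa_j}(\omega),\qquad\omega=\frac{\sigma+h}R=(\sigma+h)(\kappa_2-\kappa_1).\tag{B.1}$$

Let $\mathcal Z$ be the set of $(\kappa,\omega)$ at which $\mathcal L_\kappa(\omega)$ has a kernel. It is real analytic, finite over each $\kappa$, and symmetric in each variable. By Lemma 2.1(c), near $\kappa=0$ it consists of the line $\omega=0$ and two graphs $\omega=\pm\omega_1(\kappa)$, where $\omega_1$ is even and $\omega_1(0)=\omega_0$. Define the compact analytic sets
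$$\mathcal Z_j:=\{(\kappa_1,\kappa_2,\omega)\in\mathcal C\times\mathbb R:\ (\kappa_j,\omega)\in\mathcal Z\}.$$

We use two classical facts.

- By Puiseux's theorem, a compact one-dimensional real analytic subset of an analytic surface consists of finitely many points and finitely many *branches*. A branch is the image of an analytic map from a circle that is injective off a finite set. Two branches with infinitely many common points coincide.
- By Rellich's theorem [6, Chapter VII], the discrete eigenvalues of $\mathcal L(\theta)$ are locally analytic functions of $\theta$.

Thus, along a branch, we locally have $e(\theta)+\xi^2=0$ for an analytic eigenvalue $e$. Call the branch $\omega\equiv0$ *trivial*. At all but finitely many points of any other branch, the kernel has locally constant dimension, and the form of $\partial_\omega\mathcal L_\kappa$ on it is a positive multiple of
$$\kappa e'(\theta)+2\xi=2\xi^2\frac{d\kappa}{d\theta}\ne0.\tag{B.2}$$
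We call the sign of (B.2) the *signature*.

Let $\iota$ denote the reflection $\kappa_1\mapsto-\kappa_1$, and let $S$ be the shear $\omega\mapsto\omega+\kappa_2-\kappa_1$ of $\mathcal C\times\mathbb R$.

**Lemma B.1.**

*(a) Every branch of $\mathcal Z_2$ is invariant under $\iota$. Likewise, every branch of $\mathcal Z_1$ is invariant under $\kappa_2\mapsto-\kappa_2$.*

*(b) If $\omega=c_1\kappa_1+c_2\kappa_2$ on an arc of a branch, then the branch is trivial.*

*(c) Suppose that $\Gamma$ and $S^h\Gamma$ are branches of $\mathcal Z_1\cup\mathcal Z_2$ that meet a small neighbourhood of $\{(0,\bar\kappa)\}\times\mathbb R$. Then $h=0$. If a nontrivial branch belongs to both $\mathcal Z_1$ and $\mathcal Z_2$, then its two signatures agree in this neighbourhood, except at finitely many points.*

*Proof.* (a) Let $\Gamma\subset\mathcal Z_2$ be a nontrivial branch, and compute $\theta,\xi$ with $\kappa=\kappa_2$. Let $P\in\Gamma$ be a point where $|\theta|$ is maximal. Then $\theta(P)\ne0$, so $\xi(P)\ne0$. Near $P$, the relation $\xi^2=-e(\theta)$ makes $(\kappa_2,\omega)$ a function of $\theta$.

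Since $\theta$ has an extremum at $P$, there are infinitely many pairs of distinct points of $\Gamma$ near $P$ with the same $(\kappa_2,\omega)$. Such points are exchanged by $\iota$. Hence $\iota\Gamma=\Gamma$, and $\kappa_1(P)=0$. The statement for $\mathcal Z_1$ is symmetric.

(b) Suppose the branch lies in $\mathcal Z_2$. It coincides with the whole graph of $c_1\kappa_1+c_2\kappa_2$ over $\mathcal C$. Part (a) gives $c_1=0$. The description of $\mathcal Z$ near $\kappa=0$ then gives $c_2=0$. The other case is symmetric.

(c) Branches of $\mathcal Z_1$ that meet the neighbourhood are also $\iota$-invariant, because $\omega_1$ is even. So both $\Gamma$ and $S^h\Gamma$ are $\iota$-invariant. Consequently, $\Gamma$ is invariant under
$$\iota S^{-h}\iota S^h:\ \omega\mapsto\omega-2h\kappa_1.$$
Since $\Gamma$ is compact and $\kappa_1\not\equiv0$ on it, $h=0$.

Now let $\Gamma$ be nontrivial and contained in both sets, and let $P$ be as in (a). Near $P$, the branch is one of the graphs $\omega=\pm\omega_1(\kappa_1)$. Its signature for the first layer is $\operatorname{sign}\omega$, because $\mathcal L_0(\omega)=\mathcal L(0)+\omega^2$.

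For the second layer, both $|\kappa_2|$ and $|\theta|$ have strict local maxima at $P$. So $d\kappa_2/d\theta$ has the sign of $\kappa_2\theta$, which is again $\operatorname{sign}\omega$. The symmetries of $\mathcal Z$ carry this conclusion to both graphs over $(0,\bar\kappa)$. ∎

*Proof of Proposition 2.2.* We show that the three statements hold for all small $\lambda_0>0$ outside a countable set.

(i) By Lemma B.1(b), the operators (B.1) with $\sigma=0$ and $h\ne0$ are invertible except at finitely many points of $\mathcal C$. For $h=0$, Lemma 2.1(c) gives the kernel and the eigenvalues
$$\nu_j^2\xi^2\big(1\mp(\gamma-1)\kappa_j^2\big)+O(\xi^4).$$
The coefficients do not vanish, because $T(\kappa_j)\ne0$ near $(0,\bar\kappa)$.

(ii) Apart from finitely many $\lambda_0$, each $\sigma_*$ comes from analytic curves $\sigma(\lambda)=R\omega-h$ on nontrivial branches. We may also assume that distinct branches, and distinct shears of them, do not meet over $\lambda_0$. By Lemma B.1(c), all contributions to one $\sigma_*$ lie on a single curve and have the same signature. Thus $\partial_\sigma L_\infty$ is definite on the kernel.

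Differentiating the eigenvalue equation along the curve gives $\partial_\lambda L_\infty=-\sigma'(\lambda)\,\partial_\sigma L_\infty$ as forms on the kernel. If $\sigma$ were affine in $\lambda$, then $\omega$ would be linear in $(\kappa_1,\kappa_2)$, contrary to Lemma B.1(b). So $\sigma'$ is analytic and nonconstant, and it is irrational outside a countable set.

(iii) Put $\varrho:=\mu_1/\mu_2$ and $G:=f'(W)e^{-\varrho y}e^{\mathrm i\tau}$. By (B.1) with $h=-1$, the coefficient $r$ is a positive multiple of
$$\int f'(W)e^{-2\varrho y}+\big\langle\mathcal L_{\kappa_2}(\kappa_1-\kappa_2)^{-1}G,\,G\big\rangle.$$
Let $\kappa_0:=(\gamma-1)^{-1/2}$, and consider the arc of $\mathcal C$ from $(0,\bar\kappa)$ to $(\kappa_0,\kappa_0)$. On it $2\varrho\le2<q-1$. By Lemma B.1(b) and the analytic Fredholm theorem, the expression is meromorphic along this arc.

As we approach $(\kappa_0,\kappa_0)$, we have $\xi\to0$. The eigenvalue associated with $W_y$ is $o(\xi^2)$, while the one associated with $W_\tau$ is $(2+o(1))\xi^2$. The rest of the resolvent is bounded. Moreover, by Lemma 2.1(a),
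$$\langle G,W_y\rangle\to-\int f'(W)\sinh y\,\cos\tau\,W_y>0.$$
Hence the expression is unbounded. In particular, it is not identically zero, and its zeros are isolated. ∎

## References

1. O. Agudelo, J. Kübler, T. Weth, *Spiraling solutions of nonlinear Schrödinger equations*, arXiv:2008.09424.
2. W. Ao, M. Musso, F. Pacard, J. Wei, *Solutions without any symmetry for semilinear elliptic problems*, arXiv:1401.0271.
3. M. Comte, M. C. Knaap, *Existence of solutions of elliptic equations involving critical Sobolev exponents with Neumann boundary condition in general domains*, Differential Integral Equations 4 (1991).
4. M. del Pino, M. Musso, F. Pacard, *Bubbling along boundary geodesics near the second critical exponent*, J. Eur. Math. Soc. 12 (2010).
5. Q. Guo, S. Peng, *Sign-changing solutions to the slightly supercritical Lane–Emden system with Neumann boundary conditions*, preprint (2023).
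6. T. Kato, *Perturbation Theory for Linear Operators*, Springer.
7. C.-S. Lin, *Uniqueness of least energy solutions to a semilinear elliptic equation in $\mathbb R^2$*, Manuscripta Math. 84 (1994).
8. P.-L. Lions, *Symétrie et compacité dans les espaces de Sobolev*, J. Funct. Anal. 49 (1982).
9. F. Mahmoudi, A. Malchiodi, *Concentration on minimal submanifolds for a singularly perturbed Neumann problem*, arXiv:math/0611558.
10. A. Malchiodi, M. Montenegro, *Boundary concentration phenomena for a singularly perturbed elliptic problem*, Comm. Pure Appl. Math. 55 (2002).
11. A. Pistoia, A. Saldaña, H. Tavares, *Existence of solutions to a slightly supercritical pure Neumann problem*, arXiv:2209.02113.
12. A. Saldaña, H. Tavares, *Least energy nodal solutions of Hamiltonian elliptic systems with Neumann boundary conditions*, J. Differential Equations 265 (2018).
13. A. Saldaña, H. Tavares, *On the least-energy solutions of the pure Neumann Lane–Emden equation*, arXiv:2101.07707.
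14. J. Wei, S. Yan, *Infinitely many positive solutions for the nonlinear Schrödinger equations in $\mathbb R^N$*, Calc. Var. Partial Differential Equations 37 (2010).
15. F. Wu, *Sign-changing solutions for the critical Neumann problem in the three-dimensional unit ball*, arXiv:2610.02857.
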